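# Nearly Tight Bounds on the Speedup from Network Coding based on Layered Superposition

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much sooner network coding can complete a set of transmissions than routing. There are $k$ unicast sessions in an undirected network, each hop takes one round, and the cost is the time at which the last message is decoded. Haeupler, Wajc and Zuzic showed that the largest speedup is $\Omega(\log^c k)$ for some $c>0$, and is $O(\log^2 k)$ for messages of equal size.

We show that the correct exponent is one. The speedup is $O(\log k)$ in every network and for all message sizes. It is $\Omega(\log k/\log\log k)$ in a family of planar networks in which coding improves the throughput by at most a constant factor.

The codes for these networks have a layered design. Many layers of traffic are superimposed on a single path, and each layer is later cancelled using a delayed copy.

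## I. Introduction

Distributed computation and real-time communication both require many messages to cross a shared network quickly. Throughput is an incomplete measure in such applications. It rewards a scheme that avoids congestion by taking long detours, although these detours may be exactly what makes a message late. A more suitable measure is the *makespan*, the number of rounds until every message has been delivered. Practical systems store and forward packets, while network coding [1] also allows nodes to combine them. In this paper we ask by what factor coding can reduce the makespan of $k$ unicast sessions in an undirected network.

Haeupler, Wajc and Zuzic [2] proved that this factor is polylogarithmic. For message sizes $d_1,\dots,d_k$ their upper bound is $O(\log k\cdot\log(\sum_i d_i/\min_i d_i))$, and their lower bound is $\Omega(\log^c k)$ for some constant $c>0$. To our knowledge, the exponent has remained undetermined. We improve both bounds, so that they agree up to a factor $O(\log\log k)$. We do not remove this last factor.

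Our lower bound adapts the layered streaming codes of Badr, Khisti, Tan and Apostolopoulos [3]. In those codes one layer is added onto the symbols of another, and the decoder cancels the interference with information obtained at a different time. We apply this principle at many length scales along one path. The information needed for cancellation travels over slow side links. A code can wait for all these links in parallel, whereas a routed packet that uses them as shortcuts must wait for them in series. Our upper bound uses different tools: it averages a cut-set inequality over a random family of moving cuts.

Among related works, the throughput version of the question goes back to [4], [5]. Flow–cut theorems [6], [7] bound the throughput gain by $O(\log k)$. Any upper bound for the makespan also holds for throughput [2], so a further improvement of our upper bound would improve that classical bound as well. Coding gains for a single stream with a deadline in a directed network are studied in [8], [9]. The lower bound in [2] amplifies a small example using the graph product of [10]. Ours instead nests a variant of the butterfly network [1], in the manner of the recursive graphs used in metric embedding [11]. Moving cuts were formalized in [2], following [12]. The random ordering of centers and the harmonic sum in our analysis come from [13], [14], and related decompositions of hop-constrained distances appear in [15], [16]. The new ingredient is to let the hop radius of a ball grow or shrink with time, according to a random color, while its length radius stays fixed.

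Section II gives the model and Section III collects the known tools. Section IV states both bounds and constructs the codes. Section V proves the upper bound.

## II. System Model

A network is a connected undirected graph $G=(V,E)$ with integer capacities $c_e\ge1$. Session $i\in\{1,\dots,k\}$ has a source $s_i$, a sink $t_i\ne s_i$ and a message $\mathbf w_i\in\mathbb F_q^{d_i}$, where $d_i\geq 1$. Initially the message is known only at its source.

Time proceeds in rounds. In each round an edge $e$ carries $c_e$ symbols of $\mathbb F_q$ in each direction. (If the two directions share the capacity, all times below change by at most a factor of two.) We compare two classes of protocols.

- In a *code*, each transmitted symbol is an arbitrary function of the sender's own messages and of the symbols it received in earlier rounds. Each sink must decode its message without error.
- In a *routing protocol*, nodes only store and forward message symbols, according to a fixed schedule.

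Let $T_{\rm c}$ and $T_{\rm r}$ be the least numbers of rounds needed by a code and by a routing protocol, respectively. The *makespan coding gap* is
$$\Gamma(k)=\sup\frac{T_{\rm r}}{T_{\rm c}},$$
where the supremum is over all instances with at most $k$ sessions.

## III. Preliminaries

We review a sufficient condition for fast routing, a necessary condition for fast coding, and the layering principle behind our construction.

### A. Routing along Short Paths

Given edge lengths $\ell_e\ge0$, let $D_h(u,v)$ be the least length of a walk from $u$ to $v$ with at most $h$ edges. It equals $\infty$ if there is no such walk. This quantity is nonincreasing in $h$, and for every vertex $x$ and edge $e=\{u,v\}$,
$$D_{h+1}(x,v)\le D_h(x,u)+\ell_e. \tag{1}$$

**Lemma 1** (cf. [2], [17]). *There is an absolute constant $C_0$ with the following property. Let $T\geq 1$ be an integer, and suppose that for all lengths $\ell\ge0$,*
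$$\sum_{i=1}^k d_i\,D_T(s_i,t_i)\le T\sum_{e\in E}c_e\ell_e. \tag{2}$$
*Then $T_{\rm r}\le C_0T$.*

*Proof.* See Appendix A. ∎

### B. Moving Cuts

The cut-set bound remains valid when the source side of the cut grows with time. An edge is then charged only if its symbols get ahead of the cut.

**Lemma 2** (cf. [2]). *Suppose that a code finishes in $\tau$ rounds, and let $A_0\subseteq A_1\subseteq\dots\subseteq A_\tau\subseteq V$. Then*
$$\sum_{i:\ s_i\in A_0,\ t_i\notin A_\tau}d_i\ \le\ \sum_{r=1}^{\tau}\ \sum_{\substack{(u,v):\ \{u,v\}\in E\\ u\in A_{r-1},\ v\notin A_r}}c_{\{u,v\}}. \tag{3}$$

*Proof.* See Appendix A. ∎

### C. Layered Streaming Codes

The burst-erasure codes in [3], which build on [18], divide each source packet into two parts $\mathbf u[i]$ and $\mathbf v[i]$. They compute parity checks $\mathbf p_v[i]$ from the $\mathbf v$ stream alone, and transmit
$$\mathbf q[i]=\mathbf p_v[i]+\mathbf u[i-T]$$
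together with the source packet. The two layers occupy the same channel symbols. Each layer can still be read, because the decoder has another way to learn the other layer by the time it is needed.

We use the same principle with an unbounded number of layers. The delay $T$ is replaced by the transit time of a side link.

## IV. Code Constructions and Bounds

We begin with the limit on what any code can achieve. It is proved in Section V.

**Theorem 1.** *There is an absolute constant $C$ such that every instance with $k$ sessions satisfies*
$$T_{\rm r}\le C\ln(2k)\,T_{\rm c},$$
*whatever the capacities and message sizes.*

Layered codes come close to this limit.

**Theorem 2.** *Let $m,S\ge1$ be integers and let $n=(3m)^S$. There is a planar network with unit capacities and at most $n/2$ sessions, each with a message of $n$ symbols, for which*
$$T_{\rm c}\le4n\qquad\text{and}\qquad T_{\rm r}\ge n\cdot\min\{m,\ S/18\}.$$
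*The code is linear and works over every field.*

**Remark 1.** Take $S=m$, with $m$ the largest integer such that $(3m)^m\le k$. Then $m=(1+o(1))\ln k/\ln\ln k$, and the two theorems give
$$\Big(\frac1{72}-o(1)\Big)\frac{\ln k}{\ln\ln k}\ \le\ \Gamma(k)\ \le\ C\ln(2k). \tag{4}$$
Splitting each session into $n$ sessions changes neither $T_{\rm c}$ nor $T_{\rm r}$. Hence the lower bound also holds for one-symbol messages, with $1/144$ in place of $1/72$.

### A. Code Construction

Let $L_j=(3m)^{j-1}$ for $j=1,\dots,S+1$. Thus $L_{S+1}=n$, and $3L_j$ divides $L_{j+1}$.

1. **Trunk.** Take a path on the vertices $0,1,\dots,n$, with edges $e_y=\{y-1,y\}$ for $1\le y\le n$.

2. **Layers.** For each $j=1,\dots,S$, divide the trunk into the $n/(3L_j)$ intervals $[p,\,p+3L_j]$, where $p$ is a multiple of $3L_j$. These are the *blocks of layer $j$*. Each block lies within one third of a block of every higher layer.

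3. **Sessions.** A block $\beta=[p,\,p+3L_j]$ has one session, with source $p$, sink $p+L_j$ and message $\mathbf w_\beta=(w_\beta[1],\dots,w_\beta[n])$.

4. **Side links.** The same block has a *forward link* joining $p$ to $p+2L_j$, and a *return link* joining $p+3L_j$ to $p+L_j$. Each link is a path of $n$ edges with its own interior vertices.

5. **Superposition.** For $h=1,\dots,n$, the trunk edge $e_y$ carries the symbol
$$x_y[h]=\sum_{\beta:\ e_y\text{ lies in the first two thirds of }\beta}w_\beta[h]. \tag{5}$$
The forward link of $\beta$ carries $w_\beta[h]$. Its return link carries $x_{p+3L_j}[h]$ to the sink.

The number of sessions is
$$\sum_{j=1}^S\frac{n}{3L_j}\le\frac n3\cdot\frac{3m}{3m-1}\le\frac n2.$$

To see that the graph is planar, draw the forward links above the trunk and the return links below it. On either side, links of the same layer span disjoint intervals. A link of layer $j$ ends at multiples of $L_j$, while a link of a lower layer lies between two consecutive multiples of $L_j$. Hence no two links cross.

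### B. Proof of Theorem 2

*Encoding.* Put $x_0[h]=0$. By (5), $x_{y+1}[h]$ is obtained from $x_y[h]$ in two steps. We add $w_\beta[h]$ for each block whose source is $y$, and we subtract $w_\beta[h]$ for each block whose forward link ends at $y$. Vertex $y$ has access to all these symbols.

The symbol $w_\beta[h]$ enters its forward link in round $h$ and arrives at the end of round $n+h-1$. We can therefore send $x_y[h]$ over $e_y$ in round $n+h+y-1$. All trunk symbols with index $h$ have arrived by the end of round $2n+h-1$. Each return link takes its $h$-th symbol in round $2n+h$ and delivers it at the end of round $3n+h-1<4n$. No edge carries more than one symbol in a round.

*Decoding.* The sink of $\beta=[p,\,p+3L_j]$ receives $x_{p+L_j}[h]$ from the trunk and $x_{p+3L_j}[h]$ from the return link. We claim that
$$x_{p+L_j}[h]-x_{p+3L_j}[h]=w_\beta[h]. \tag{6}$$
Consider the contribution of each layer to the two edges $e_{p+L_j}$ and $e_{p+3L_j}$.

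- In a layer above $j$, both edges lie in the same third of the same block. The two contributions are equal and cancel.
- In layer $j$, both edges lie in $\beta$, and only the first lies in its first two thirds. This contributes $w_\beta[h]$.
- In a layer $j'<j$, both $p+L_j$ and $p+3L_j$ are multiples of $3L_{j'}$. Each edge is then the last edge of its block, so this layer contributes nothing.

This proves (6), and hence $T_{\rm c}\le4n$.

*Routing.* Suppose that a routing protocol finishes in $T\le mn$ rounds. The trajectory of each delivered symbol contains a path from its source to its sink with at most $mn$ edges. If this path enters a side link, it traverses the whole link. It therefore uses at most $m$ side links.

Consider a session of layer $j$. For a trunk vertex $y$, let $\phi_j(y)$ be the distance from the integer $y$ to the nearest multiple of $2L_j$. The source and sink are consecutive multiples of $L_j$, so their values of $\phi_j$ differ by exactly $L_j$. Along the path, $\phi_j$ changes as follows.

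- A trunk edge changes it by at most $1$.
- A link of layer $j'\ge j$ leaves it unchanged, since the endpoints differ by $2L_{j'}$, a multiple of $2L_j$.
- A link of layer $j'<j$ changes it by at most $2L_{j'}\le2L_j/(3m)$.

The number of trunk edges on the path is therefore at least
$$L_j-m\cdot\frac{2L_j}{3m}=\frac{L_j}{3}.$$
Summing over layers, sessions and symbols, the number of transmissions on the trunk is at least
$$\sum_{j=1}^S\frac{n}{3L_j}\cdot n\cdot\frac{L_j}{3}=\frac{Sn^2}{9}. \tag{7}$$
The trunk supports at most $2nT$ transmissions, so $T\ge Sn/18$. Hence either $T_{\rm r}>mn$ or $T_{\rm r}\ge Sn/18$. ∎

**Remark 2.** The count (7) remains valid if symbols may be split into pieces that are routed separately. It also shows that routing within $mn$ rounds requires the trunk capacity to be multiplied by at least $S/(18m)$. For fixed $m$ this factor is $\Omega(\log k)$.

The gain in Theorem 2 is due to delay. It disappears, up to a constant, when only throughput matters.

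**Proposition 1.** *In the network of Theorem 2, all sessions can be routed on edge-disjoint paths, and hence at one symbol per round. No code delivers more than six symbols per round to every session, for any common message size.*

*Proof.* See Appendix C. ∎

### C. Example

Let $m=1$ and $S=2$, so that $n=9$. Layer 1 has the blocks $[0,3]$, $[3,6]$ and $[6,9]$, with symbols $a$, $b$ and $c$. Layer 2 has the single block $[0,9]$, with symbol $u$. Table I shows the trunk symbols for one index $h$.

**Table I.** Trunk symbols for $m=1$ and $S=2$.

| $y$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| Layer 2 | $u$ | $u$ | $u$ | $u$ | $u$ | $u$ | | | |
| Layer 1 | $a$ | $a$ | | $b$ | $b$ | | $c$ | $c$ | |
| $x_y$ | $u+a$ | $u+a$ | $u$ | $u+b$ | $u+b$ | $u$ | $c$ | $c$ | $0$ |

*Encoding.* Vertex 0 sends $u+a$. Vertex 2 removes $a$, using the copy from its forward link. Vertex 3 adds $b$ and vertex 5 removes it. Vertex 6 removes $u$ and adds $c$, and vertex 8 removes $c$.

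*Decoding.* The sinks 1, 4 and 7 compute $a=x_1-x_3$, $b=x_4-x_6$ and $c=x_7-x_9$. The sink 3 computes $u=x_3-x_9$. In each case the second symbol comes over a return link.

Every trunk edge carries one symbol per index. Whatever the number of layers, the code waits only twice for the side links.

### D. Comparison

Table II compares our results with the earlier bounds.

**Table II.** Bounds on the makespan coding gap.

| | Reference [2] | This paper |
|---|---|---|
| Upper bound, equal message sizes | $O(\log^2k)$ | $O(\log k)$ |
| Upper bound, arbitrary sizes | $O\big(\log k\cdot\log\frac{\sum_i d_i}{\min_i d_i}\big)$ | $O(\log k)$ |
| Lower bound | $\Omega(\log^ck)$ for some $c>0$ | $\Omega(\log k/\log\log k)$, in planar networks |

## V. Random Moving Cuts for the Upper Bound

In this section we prove Theorem 1 by verifying condition (2). The layered codes show that one edge can serve sessions of many length scales at once. We therefore construct a moving cut for every length scale $\rho$, and bound the total charge to each edge over all scales together.

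Fix a code that finishes in $\tau$ rounds, and fix lengths $\ell\ge0$. Put
$$H=\sum_{j=1}^{2k}\frac1j,\qquad J=\lceil4H\rceil,\qquad T=\lceil64H\rceil\,\tau.$$
Note that $H\ge\ln(2k)$ and $T\ge4J\tau$.

### A. Cut Construction

The random choices below are independent.

1. **Centers.** Let $K$ be the set of all sources and sinks, so that $|K|\le2k$. Put $K$ in a uniformly random order. Color each center red or blue with equal probability.

2. **Hop radius.** Choose $a$ uniformly from $\{\tau,3\tau,\dots,(2J-1)\tau\}$.

3. **Moving balls.** For a center $x$, a vertex $v$ and $0\le r\le\tau$, define
$$\delta_r(x,v)=\begin{cases}D_{a+r}(x,v),&x\text{ red},\\ D_{a-r}(x,v),&x\text{ blue}.\end{cases}$$
For a given $\rho\ge0$, say that $x$ *covers* $v$ at time $r$ if $\delta_r(x,v)\le\rho$.

4. **Cut.** Let $A_r(\rho)$ be the set of vertices that are covered at time $r$ and whose first covering center, in the random order, is red.

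As $r$ increases, red centers cover more vertices and blue centers cover fewer. Hence $A_0(\rho)\subseteq\dots\subseteq A_\tau(\rho)$, and Lemma 2 applies.

**Lemma 3.** *These sets have the following properties.*

*P1. If $0\le\rho<D_T(s_i,t_i)/2$, then*
$$\Pr\big[s_i\in A_0(\rho),\ t_i\notin A_\tau(\rho)\big]\ge\frac18.$$

*P2. For each edge $e=\{u,v\}$, in either orientation, and each $1\le r\le\tau$,*
$$\int_0^\infty\Pr\big[u\in A_{r-1}(\rho),\ v\notin A_r(\rho)\big]\,d\rho\le2H\ell_e.$$

*Proof.* See Appendix B. ∎

### B. Proof of Theorem 1

Apply (3) to the sets $A_r(\rho)$, take expectations, and integrate over $\rho\ge0$. By P1, the left side is at least $\frac1{16}\sum_i d_iD_T(s_i,t_i)$. The right side has $\tau$ rounds and two orientations of each edge, so by P2 it is at most $4H\tau\sum_ec_e\ell_e$. Therefore
$$\sum_i d_iD_T(s_i,t_i)\le64H\tau\sum_ec_e\ell_e\le T\sum_ec_e\ell_e.$$
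The lengths were arbitrary, and $T$ does not depend on them. Lemma 1 with $\tau=T_{\rm c}$ now gives $T_{\rm r}\le C_0\lceil64H\rceil T_{\rm c}$. Since $H\le1+\ln(2k)$, the theorem follows. ∎

The guarantee extends to each session individually by a standard doubling argument.

**Corollary 1.** *Suppose that a code completes session $i$ in round $\tau_i$. Then a single routing protocol completes every session $i$ by round $4C\ln(2k)\,\tau_i$. In particular, the coding gap is $O(\log k)$ for every weighted $\ell_p$ norm of the completion times.*

*Proof.* For $g\ge0$, let group $g$ consist of the sessions with $2^{g-1}<\tau_i\le2^g$. Fixing the other messages to zero and stopping after $2^g$ rounds gives a code for this group. By Theorem 1, the group can be routed in $C\ln(2k)2^g$ rounds. Route the groups in increasing order of $g$. Group $g$ then finishes by round $C\ln(2k)2^{g+1}$, which is at most $4C\ln(2k)\tau_i$ for each of its sessions. ∎

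## VI. Conclusion

We have shown that the largest factor by which coding can shorten the completion time of $k$ unicast sessions in an undirected network is $O(\log k)$ and $\Omega(\log k/\log\log k)$. The upper bound holds for arbitrary message sizes and applies to all sessions simultaneously. The lower bound comes from a layered code on a planar network whose throughput gain is bounded. In that code each layer is superimposed on the coarser layers and is then removed using a delayed copy.

The factor $\log\log k$ between the two bounds remains open. It enters our construction because consecutive layers must differ in scale by about the desired speedup. Otherwise a routed packet could afford to take the side links as shortcuts.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We use two published results.

- **Rounding [19].** Let $M$ be a real matrix. Suppose that in each column the positive entries sum to at most $T$ and the negative entries sum to at least $-T$. Then any real vector $f$ can be rounded coordinatewise, up or down, to an integer vector $\hat f$ such that every coordinate of $M\hat f-Mf$ is less than $T$.
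- **Scheduling [20].** Suppose that packets are assigned simple paths with at most $D$ edges, and that each edge lies on at most $B$ of these paths. Then the packets can be delivered in $O(B+D)$ rounds, with at most one packet on each edge in each round.

Let $\mathcal P_i$ be the set of $s_i$–$t_i$ paths with at most $T$ edges. Consider the following system, with one variable for each session and each of its paths:
$$f_P\ge0,\qquad\sum_{P\in\mathcal P_i}f_P\ge d_i,\qquad\sum_{P\ni e}f_P\le Tc_e.$$
If it were infeasible, Farkas' lemma would give $\ell\ge0$ and $\lambda\ge0$ with $\lambda_i\le D_T(s_i,t_i)$ and $\sum_i d_i\lambda_i>T\sum_ec_e\ell_e$. This contradicts (2), so a solution $f$ exists.

Following [17], let the column of $M$ for a path $P\in\mathcal P_i$ have entry $1$ in the row of each edge of $P$, and entry $-T$ in the row of session $i$. After rounding, session $i$ has more than $d_i-1$ paths, counted with multiplicity, and hence at least $d_i$. Edge $e$ lies on fewer than $Tc_e+T\le2Tc_e$ paths.

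Replace $e$ by $c_e$ parallel edges and spread its paths evenly among them. The scheduling result applies with $B=2T$ and $D=T$. ∎

*Proof of Lemma 2.* Let $I$ be the set of sessions on the left side of (3), and fix all other messages to zero. Call a symbol *crossing* if, for some $r$, it is sent in round $r$ from $A_{r-1}$ to a vertex outside $A_r$. The right side of (3) is the number of crossing symbols.

We claim that the crossing symbols determine everything known after round $r$ at each vertex $v\notin A_r$. This holds for $r=0$, since all sources of $I$ lie in $A_0$. For $r\ge1$ we have $v\notin A_{r-1}$, so the earlier knowledge of $v$ is determined by induction. A symbol that $v$ receives in round $r$ is either crossing or sent by a vertex outside $A_{r-1}$. In the second case it is also determined by induction.

All sinks of $I$ lie outside $A_\tau$, so the crossing symbols determine the messages of $I$. Counting the possible values of these messages gives (3). ∎

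## Appendix B: Proof of Lemma 3

### A. Property P1

Fix $\rho$ as in the statement. For a vertex $v\in K$, let
$$B(v,h)=\{x\in K: D_h(x,v)\le\rho\}.$$
These sets increase with $h$, and $v\in B(v,0)$. Let $x(v)$ be the first center of $B(v,a+\tau)$ in the random order. Call $v$ *settled* if $x(v)\in B(v,a-\tau)$. This event does not depend on the colors.

Given $a$, the center $x(v)$ is uniform on $B(v,a+\tau)$. Using $1-z\le\ln(1/z)$ and telescoping, we get
$$\Pr[v\text{ is not settled}]=\frac1J\sum_{j=1}^J\left(1-\frac{|B(v,2(j-1)\tau)|}{|B(v,2j\tau)|}\right)\le\frac1J\ln\frac{|B(v,2J\tau)|}{|B(v,0)|}\le\frac{\ln(2k)}{J}\le\frac14.$$
Hence $s_i$ and $t_i$ are both settled with probability at least $1/2$.

Every hop radius used in the construction lies between $a-\tau$ and $a+\tau$. So if $v$ is settled, then $x(v)$ is its first covering center at all times, whatever the colors.

Moreover, $x(s_i)\ne x(t_i)$. Otherwise there would be a walk from $s_i$ to $t_i$ with at most $2(a+\tau)\le4J\tau\le T$ edges and length at most $2\rho<D_T(s_i,t_i)$, which is impossible.

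Condition on an order and a value of $a$ for which both vertices are settled. With probability $1/4$, the center $x(s_i)$ is red and $x(t_i)$ is blue. In that case $s_i\in A_0(\rho)$ and $t_i\notin A_\tau(\rho)$. The overall probability is at least $1/8$. ∎

### B. Property P2

Fix $a$ and the colors, so that only the order is random. Call a pair $(z,r')$, consisting of a vertex and a time, *critical* at $\rho$ if $z$ is covered at time $r'$ and its first covering center $x$ satisfies
$$\delta_{r'}(x,z)\le\rho<\delta_{r'}(x,z)+\ell_e. \tag{8}$$

We first show that
$$\int_0^\infty\Pr[(z,r')\text{ is critical at }\rho]\,d\rho\le H\ell_e. \tag{9}$$
List the centers as $x_1,x_2,\dots$ in nondecreasing order of $\delta_{r'}(\cdot,z)$. For $x=x_j$, condition (8) confines $\rho$ to an interval of length $\ell_e$, or to the empty set if $\delta_{r'}(x_j,z)=\infty$. For each such $\rho$, all of $x_1,\dots,x_j$ cover $z$. So $x_j$ is the first covering center with probability at most $1/j$. Summing over $j\le2k$ proves (9).

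Now suppose that $u\in A_{r-1}(\rho)$ and $v\notin A_r(\rho)$. We show that $(u,r-1)$ or $(v,r)$ is critical.

Let $x$ be the first center covering $u$ at time $r-1$. It is red. If $(u,r-1)$ is not critical, then (1) gives
$$\delta_r(x,v)=D_{a+r}(x,v)\le D_{a+r-1}(x,u)+\ell_e\le\rho.$$
Thus $x$ covers $v$ at time $r$. Since $v\notin A_r(\rho)$, the first center $x'$ covering $v$ at time $r$ is blue, and it precedes $x$.

If $(v,r)$ is not critical either, then (1) gives
$$\delta_{r-1}(x',u)=D_{a-r+1}(x',u)\le D_{a-r}(x',v)+\ell_e\le\rho.$$
Then $x'$ covers $u$ at time $r-1$, which contradicts the choice of $x$.

Applying (9) to both pairs, and averaging over $a$ and the colors, proves P2. ∎

## Appendix C: Proof of Proposition 1

Call an interval between consecutive multiples of $L_j$ a *$j$-segment*. We define a path across each segment recursively. A $1$-segment is a single trunk edge, and we cross it directly. For $j\ge2$, a $j$-segment consists of $m$ blocks of layer $j-1$. In each of these blocks we take the forward link and then cross the last third, which is a $(j-1)$-segment. We route each session across the first third of its own block in this way.

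Regard trunk edges as links of layer $0$. Suppose that a link of layer $i$ is used by a session of layer $j$. Then $j>i$, and the link lies in the first third of its block in layer $j$. It also lies in the last third of its block in every layer strictly between $i$ and $j$. These conditions determine $j$, and hence the session. The paths are therefore edge-disjoint.

For the second claim, suppose that a code delivers $d$ symbols to every session in $\tau$ rounds. Every side link joins two trunk vertices of the same parity. Let $A$ consist of the even trunk vertices and the interiors of the links joining them. Exactly the $n$ trunk edges leave $A$, and each of the $n/3$ sessions of layer 1 has exactly one endpoint in $A$.

Apply Lemma 2 once with all sets equal to $A$, and once with all sets equal to $V\setminus A$. Adding the two inequalities gives $dn/3\le2n\tau$, so $d/\tau\le6$. ∎
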